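\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Th}{\Theta}
\newcommand{\Om}{\Omega}
\newcommand{\gS}{\mathfrak S}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tS}{\tilde S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\Rea}{\operatorname{Re}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\def\beginpf{\noindent {\bf Proof.} \ }

\title[Perturbations of the semigroup of shifts]
{On the optimal size of perturbations \\ of the semigroup of shifts on the semiaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
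\sloppy
\noindent
{\small {\bf Abstract.}
Amosov, Baranov and Kapustin proved that every singular spectral type occurs in the unitary part of a trace class perturbation of the semigroup of shifts on $L^2(\R_+)$. We show that the singular values of the perturbation can be made to decay as $\exp(-ck\log k)$ if the multiplicity is finite, and as $\exp(-k\log k/\omega_k)$ in general, where $\omega_k\to\infty$ arbitrarily slowly. The order $k\log k$ is optimal: no bound $\exp(-\omega_k k\log k)$ can be achieved for all singular types, by any construction. The bound $\exp(-k\log k/\omega_k)$ is also attained by Markovian perturbations of the group of shifts, which disproves a conjecture of the same authors. Finally, an ideal of compact operators allows {\it all} spectral types if and only if it is not contained in the trace class.}

\bigskip

\section{Introduction}

Let $(\gamma_t f)(x)=f(x-t)$ be the group of shifts on $L^2(\R)$, and let $(\tau_t)_{t\ge0}$ be its restriction to $L^2(\R_+)$. We ask how close to $(\tau_t)$ a strongly continuous isometric semigroup $(\tilde\tau_t)$ can be if its unitary part is prescribed. Closeness is measured by the singular values $s_k(\tilde\tau_t-\tau_t)$, $k\ge1$.

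An isometric semigroup is recovered from its cogenerator by means of the functions $\phi_t(z)=\exp\big(t\frac{z+1}{z-1}\big)$. The cogenerator of $(\tau_t)$ is unitarily equivalent to the shift $S$ on the Hardy space $H^2$ in the disk. Throughout, $V$ is a unitary operator on a separable space for which $1$ is not an eigenvalue. We say that a semigroup has {\it type} $S\oplus V$ if its cogenerator is unitarily equivalent to $S\oplus V$.

Amosov, Baranov and Kapustin \cite{ABK} considered cogenerators $\tS$ on $H^2$ such that, for some inner function $\theta$ and $K_\theta=H^2\ominus\theta H^2$,

(i) both $K_\theta$ and $\theta H^2$ are invariant under $\tS$;

(ii) $\tS=S$ on $\theta H^2$;

(iii) $\tS|K_\theta$ is unitary and does not have the eigenvalue $1$.

\noindent
Their main result \cite[Theorem 1.1]{ABK} realizes every singular $V$ as $\tS|K_\theta$ with $\phi_t(\tS)-\phi_t(S)\in\gS_1$. They also showed that singularity is necessary for this, and that every $V$ can be realized with differences in all classes $\gS_p$, $p>1$. The case $p=2$ goes back to Amosov and Baranov \cite{AB1,AB2}. The classes $\gS_p$ with $p<1$ are treated, for multiplicity one, in \cite[Proposition 7.2]{ABK}.

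The sequel \cite{ABK2} deals with {\it Markovian perturbations}. These are strongly continuous unitary groups $(\tilde\gamma_t)$ on $L^2(\R)$ such that $\tilde\gamma_t=\gamma_t$ on $L^2(\R_-)$ for $t<0$. The restrictions $\tilde\tau_t=\tilde\gamma_t|L^2(\R_+)$, $t\ge 0$, form an isometric semigroup, whose type we also call the type of $(\tilde\gamma_t)$. The operators $W_t=\tilde\gamma_t\gamma_{-t}$, $t\ge0$, form a cocycle in the sense of \cite{ABK2}, and
$$
s_k(\tilde\tau_t-\tau_t)\le s_k(\tilde\gamma_t-\gamma_t)=s_k(W_t-I).
$$
It is proved in \cite{ABK2} that every type $S\oplus V$ occurs with $W_t-I\in\gS_p$, $p>1$. It is conjectured there that the inclusions $W_t-I\in\gS_1$ force $(\tilde\tau_t)$ to be unitarily equivalent to $(\tau_t)$. We know of no later improvement of these results.

In all our statements $(\omega_k)_{k\ge0}$ is an arbitrary nondecreasing sequence of positive integers tending to infinity. The statements become stronger when this sequence is decreased, so we assume that $\omega_k\le\max(k,1)$. The first theorem keeps all the conclusions of \cite[Theorem 1.1]{ABK} and replaces the trace class by factorial decay.

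\begin{Thm}\label{thm1}
Let $V$ be singular of multiplicity $n\le\infty$, and let $\eps>0$. There are an inner function $\theta$ and an operator $\tS$ satisfying {\rm (i)--(iii)} such that

$a)$ \, $\tS|K_\theta$ is unitarily equivalent to $V$;

$b)$ \, $\operatorname{rank}(\tS-S)\le n$;

$c)$ \, $\|\tS-S\|_{\gS_1}\le\eps$;

$d)$ \, for all $t>0$ and $k\ge0$,
$$
s_{k\min(n,\omega_k)+1}\big(\phi_t(\tS)-\phi_t(S)\big)\le \eps\sqrt t\;\frac{(1+t\omega_k)^k}{k!}.
$$
\end{Thm}

Thus one can achieve $s_k\le\exp\big(-(\frac1n-o(1))k\log k\big)$ if $n<\infty$, and $s_k\le \exp(-k\log k/\omega_k)$ for large $k$ if $n=\infty$; see Remark \ref{rates}.

Within the model (i)--(iii), Markovian dilations are never trace class perturbations \cite[Proposition 10]{ABK2}. This obstruction disappears outside the model.

\begin{Thm}\label{thm2}
For every singular $V$ there is a Markovian perturbation of type $S\oplus V$ such that, for each $t\in\R$ and all sufficiently large $k$,
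$$
s_k(\tilde\gamma_t-\gamma_t)\le\exp(-k\log k/\omega_k).
$$
In particular, $W_t-I\in\gS_p$ for all $p>0$, and the conjecture of \cite{ABK2} is false. If $V$ has finite multiplicity and $1\notin\sigma(V)$, the right-hand side can be replaced by $\exp(-c\,k\log k)$ with $c=c(t)>0$.
\end{Thm}

The next theorem shows that the order $k\log k$ belongs to the problem and not to our constructions. It applies to arbitrary isometric semigroups.

\begin{Thm}\label{thm3}
There is a singular operator $V$ of multiplicity one, depending only on $(\omega_k)$, with $1\notin\sigma(V)$ and with the following property. If the cogenerator of a strongly continuous isometric semigroup $(\tilde\tau_t)$ on $L^2(\R_+)$ has a direct summand unitarily equivalent to $V$, then
$$
\limsup_{k\to\infty}\; s_k(\tilde\tau_t-\tau_t)\,\exp(\omega_k\,k\log k)=\infty\qquad\text{for almost all } t>0.
$$
\end{Thm}

For the class of singular operators of a given finite multiplicity, the best exponent is therefore found up to a constant factor. We do not determine this constant. Nor do we know whether the arbitrarily slow factor $\omega_k$ can be dropped in the remaining cases of Theorems \ref{thm1} and \ref{thm2}.

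Without the assumption of singularity we obtain a complete answer.

\begin{Thm}\label{thm4}
Let $(\alpha_k)_{k\ge1}$ be a nonincreasing positive sequence with $\sum\alpha_k=\infty$. For every $V$ there is a Markovian perturbation of type $S\oplus V$ such that $s_k(\tilde\gamma_t-\gamma_t)\le|t|\,\alpha_k$ for all $t\in\R$ and $k\ge1$.
\end{Thm}

\begin{Cor}\label{cor}
Let $\mathcal I$ be a two-sided ideal of compact operators, not necessarily normed. All types $S\oplus V$ occur among the isometric semigroups with $\tilde\tau_t-\tau_t\in\mathcal I$, $t\ge0$, if and only if $\mathcal I\not\subset\gS_1$.
\end{Cor}

Theorem \ref{thm4} is related to the Weyl--von Neumann--Kuroda theorem \cite{kur}, which was used in \cite{ABK} and concerns normed ideals; see \cite{bszz} for recent extensions.

The plan is as follows. Notation is fixed in \S2. In \S\S3--4 we prove Theorem \ref{thm1}. The construction there is that of \cite{ABK}, and only the estimates and the choice of weights are new. In \S5 we correct this construction by a unitary operator and obtain Theorem \ref{thm2}. Theorem \ref{thm3} is proved in \S6, by analytic continuation in $t$ followed by a finite-time version of Pearson's proof \cite{pear} of the Kato--Rosenblum theorem. Theorem \ref{thm4} and Corollary \ref{cor} are proved in \S7.

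\bigskip

\section{Semigroups, dilations, and singular values}

For a bounded operator $T$, let $s_k(T)$ be its distance from the operators of rank less than $k$. We use the inequality
\begin{equation}\label{fan}
s_{k+l+1}(T+T')\le s_{k+1}(T)+s_{l+1}(T').
\end{equation}
By the max-min principle, $s_k$ is lower semicontinuous with respect to strong convergence.

Write $V=(A-iI)(A+iI)^{-1}$ with $A$ selfadjoint on a space $H$. Then $\phi_t(V)=e^{itA}$. The operator $A$ is singular if and only if $V$ is, and $A$ is bounded if and only if $1\notin\sigma(V)$. The cogenerator of an isometric semigroup $(\tilde\tau_t)$ equals $I-2\int_0^\infty e^{-t}\tilde\tau_t\,dt$; see \cite[\S2]{ABK}.

In \S\S3--6 we work after the Fourier transform. Thus $L^2=L^2(\R)$, the space $L^2(\R_+)$ becomes $H^2=H^2(\C_+)$, the space $L^2(\R_-)$ becomes $H^2_-=L^2\ominus H^2$, and $\gamma_t$ becomes multiplication by $e_t(x)=e^{itx}$. Bounded functions are identified with multiplication operators. The standard unitary map between the Hardy spaces in the disk and in the half-plane sends $\phi_t$ to $e_t$ and model spaces to model spaces \cite[\S4]{ABK}. Let $P$ be the projection onto $H^2$, and put
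$$
P_t=P-e_tPe_{-t},\qquad t\ge0.
$$
This is the projection onto the Fourier image of $L^2(0,t)$.

All our Markovian perturbations come from the following observation.

\begin{Lem}\label{mark}
Let $U:L^2\oplus H\to L^2$ be a unitary operator with $U(f,0)=f$ for $f\in H^2_-$, and let $\Gamma_t=e_t\oplus e^{itA}$. Then $\tilde\gamma_t=U\Gamma_tU^*$ is a Markovian perturbation of type $S\oplus V$, and $\tilde\gamma_t-\gamma_t=(U\Gamma_t-e_tU)U^*$.
\end{Lem}

\beginpf
The Markovian property holds because $e_tH^2_-\subset H^2_-$ for $t<0$. The type is $S\oplus V$ because $U$ maps $H^2\oplus H$ onto $H^2$.
\qed

\bigskip

\section{The spaces $K_\Th$ and the basic estimate}

Let $\nu$ be a finite positive singular measure on $\R$, and let $A$ be multiplication by the variable $\zeta$ in $L^2(\nu)$. Put
$$
F(z)=\frac1\pi\int\frac{d\nu(\zeta)}{\zeta-z},\qquad \Th=\frac{1+iF}{1-iF}.
$$
The function $\Th$ is inner in $\C_+$. Clark's theorem \cite{clark}, applied to $-\Th$, states that the operator
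$$
(\Om v)(z)=\frac{1+\Th(z)}{2\pi i}\int\frac{v(\zeta)\,d\nu(\zeta)}{\zeta-z}
$$
maps $L^2(\nu)$ unitarily onto $K_\Th=H^2\ominus\Th H^2$. Since $\Om1=(1-\Th)/2$, we have
\begin{equation}\label{theta}
\|1-\Th\|_{L^2}=2\,\nu(\R)^{1/2}.
\end{equation}

\begin{Prop}\label{basic}
Let $D_t=\Om e^{itA}-e_t\Om$. For $t>0$ and $k\ge0$,
\begin{equation}\label{moment}
s_{k+1}(D_t)\le\sqrt t\;\frac{t^k}{k!}\Big(\int\zeta^{2k}\,d\nu(\zeta)\Big)^{1/2}.
\end{equation}
The operator $\int_0^\infty e^{-t}D_t\,dt$ has rank at most one and norm at most $\nu(\R)^{1/2}$.
\end{Prop}

\beginpf
Define $J_t:L^2(\nu)\to L^2(0,t)$ by $(J_tv)(s)=\int e^{is\zeta}v(\zeta)\,d\nu(\zeta)$. Then
$$
\begin{aligned}
(D_tv)(x)&=\frac{1+\Th(x)}{2\pi i}\int\frac{e^{it\zeta}-e^{itx}}{\zeta-x}\,v(\zeta)\,d\nu(\zeta)\\
&=\frac{1+\Th(x)}{2\pi}\int_0^te^{i(t-s)x}(J_tv)(s)\,ds.
\end{aligned}
$$
By the Plancherel theorem, $s_{k+1}(D_t)\le s_{k+1}(J_t)$. Subtract from the kernel $e^{is\zeta}$ its Taylor polynomial of degree less than $k$, which is a kernel of rank at most $k$. The remainder is bounded by $|t\zeta|^k/k!$, and its Hilbert--Schmidt norm gives \eqref{moment}.

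Integration of the first formula for $D_tv$ against $e^{-t}dt$ yields
$$
\frac{1+\Th(x)}{2\pi(1-ix)}\int\frac{v(\zeta)\,d\nu(\zeta)}{1-i\zeta},
$$
which proves the second assertion.
\qed

\bigskip

\section{Singular operators of arbitrary multiplicity}

The spectral type fixes a measure only up to equivalence, and this allows us to make its moments grow slowly.

\begin{Lem}\label{weight}
Every probability measure $\nu_0$ on $\R$ is equivalent to a measure $\nu$ with $\int\zeta^{2k}d\nu\le\omega_k^{2k}$ for all $k\ge0$.
\end{Lem}

\beginpf
For $m=1,2,\dots$, multiply $\nu_0$ on the set $m-1\le|\zeta|<m$ by $2^{-m}\inf_{k\ge0}(\omega_k/m)^{2k}$. This number is positive because $\omega_k\to\infty$.
\qed

\medskip

\noindent {\bf Proof of Theorem \ref{thm1}.} \
Put $\eps_j=\eps\,2^{-j-1}/\max\{k!:\omega_k<j\}$, where the maximum of the empty set is $1$. Then
$$
\sum_j\eps_j\le\frac\eps2,\qquad \sum_{j>\omega_k}\eps_j\le\frac{\eps}{2\,k!}.
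$$
Represent $A$ as the direct sum of $n$ multiplication operators on spaces $L^2(\nu_j)$. By Lemma \ref{weight} we may assume that $\int\zeta^{2k}d\nu_j\le\eps_j^2\omega_k^{2k}$ for all $j$ and $k$. Let $\Th_j$, $\Om_j$, $D_t^{(j)}$ be the objects of \S3 for $\nu_j$, and let $\hat\Th_j=\prod_{i<j}\Th_i$.

By \eqref{theta}, $\sum\|1-\Th_j\|_{L^2}<\infty$. Hence the product $\prod\Th_j$ converges in measure to an inner function $\Th$. The projections onto $\hat\Th_jH^2$ then converge strongly to the projection onto $\Th H^2$, so $K_\Th=\bigoplus\hat\Th_jK_{\Th_j}$. Thus
$$
Z\Big(\bigoplus v_j\Big)=\sum\hat\Th_j\,\Om_jv_j
$$
is a unitary operator onto $K_\Th$. Let $\tilde\tau_t=Ze^{itA}Z^*$ on $K_\Th$ and $\tilde\tau_t=e_t$ on $\Th H^2$. The cogenerator $\tS$ of this semigroup, transferred to the disk, satisfies (i)--(iii) and $a)$.

The difference $\tilde\tau_t-\tau_t$ vanishes on $\Th H^2$, and
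$$
(\tilde\tau_t-\tau_t)Z\Big(\bigoplus v_j\Big)=\sum\hat\Th_jD_t^{(j)}v_j .
$$
By Proposition \ref{basic}, $\tS-S=-2\int_0^\infty e^{-t}(\tilde\tau_t-\tau_t)\,dt$ is a sum of $n$ operators of rank at most one, with norms at most $2\eps_j$. This gives $b)$ and $c)$.

Let $m=\min(n,\omega_k)$. From \eqref{fan} and \eqref{moment} we get
$$
\begin{aligned}
s_{km+1}(\tilde\tau_t-\tau_t)&\le\sum_{j\le m}s_{k+1}(D_t^{(j)})+\sum_{j>m}\|D_t^{(j)}\|\\
&\le\frac{\eps\sqrt t}{2\,k!}\big((t\omega_k)^k+1\big),
\end{aligned}
$$
and $d)$ follows.
\qed

\begin{Rem}\label{rates}
{\rm For $n<\infty$, the choice $\omega_k=k^{o(1)}$ gives the first rate stated in the Introduction. For $n=\infty$, apply the theorem to $\omega'_k=\lceil\omega_k^{1/4}\rceil$. The right-hand side of $d)$ is then at most $\exp(-\frac12k\log k)$ for large $k$. For large $l$, the number $k=\lfloor(l-1)/\omega_l'\rfloor$ satisfies $k\omega'_k+1\le l$ and $\frac12k\log k\ge l\log l/\omega_l$. This gives the second rate.}
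\end{Rem}

\bigskip

\section{Markovian perturbations}

For the natural dilation of the model, the difference of the groups contains the term $(\Th-1)P_t$. This term is not of trace class, because $\Th-1$ decays too slowly at infinity \cite{ABK2}. We shall compose the model with a unitary operator whose effect is to replace $\Th$ by a unimodular function equal to $1$ near infinity.

Call a family of operators {\it negligible} if $s_k\le Ce^{-ck\log k}$ for all $k$, with constants $C,c>0$ common to the family. Negligibility is preserved by finite sums and by multiplication by uniformly bounded operators. We write $T\equiv T'$ if the family $T-T'$ is negligible. The parameter $t$ in these families runs over $[0,1]$.

\begin{Lem}\label{comm}
Fix $B,R>0$, and let $f$ run over functions on $\R$ with $|f|\le B$.

$1)$ If $f=0$ for $|x|>R$, then $fP_t\equiv0$.

$2)$ If, for $|x|>R$, $f$ agrees with a function analytic and bounded by $B$ in $\{|z|>R\}$, then $fP_t\equiv P_tf$.
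\end{Lem}

\beginpf
We first show that, for a bounded function $g$ and $k\ge1$,
\begin{equation}\label{sob}
s_{k+1}(P_tg)\le\|x^kg\|_\infty/k!.
\end{equation}
For $v\in L^2$, the $k$-th derivative of the inverse Fourier transform of $gv$ has norm at most $\|x^kg\|_\infty\|v\|$. On $(0,t)$, a function differs from its Taylor polynomial of degree less than $k$ by the convolution of its $k$-th derivative with $s^{k-1}/(k-1)!$. This convolution has norm at most $t^k/k!$ on $L^2(0,t)$, which proves \eqref{sob}. Passing to adjoints gives the same bound for $gP_t$, and statement 1 follows.

In statement 2, $f$ is an analytic function of $w=(z+i)^{-1}$ in the disk $|w|<\rho=(R+1)^{-1}$. Let $r_k$ be its Taylor polynomial in $w$ of degree less than $k$. We apply Cauchy's estimates separately for $|w|\le\rho/2$ and for $|w|>\rho/2$, and obtain $|f-r_k|\le B(4|w|/\rho)^k$ on $\R$. Since $r_k$ is rational of degree less than $k$, the commutator $[r_k,P]$ has rank less than $k$. So $[r_k,P_t]$ has rank less than $2k$. By \eqref{sob},
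$$
s_{4k+1}([f,P_t])\le2B(4/\rho)^k/k!. \qed
$$

The correcting operator has the shape of a wave operator for a rank one interaction; compare \cite{rt}. We check its properties directly.

\begin{Lem}\label{unit}
Let $h,h^{-1},a\in H^\infty(\C_+)$ and $|a|^2=h+\bar h$ on $\R$. Put $b=a/h$. Then $G=I-2P+aP\bar b$ is a unitary operator on $L^2$, and it is the identity on $H^2_-$.
\end{Lem}

\beginpf
We have $G=(I-2P)G_0$, where $G_0=I-aP\bar b$. The relation $P|a|^2P=hP+P\bar h$ gives
$$
G_0^*G_0=I-aP\bar b-bP\bar a+b(hP+P\bar h)\bar b=I.
$$
In the same way, $|b|^2=h^{-1}+\bar h^{-1}$ gives $G_0G_0^*=I$. Finally, $P\bar b=0$ on $H^2_-$.
\qed

\begin{Prop}\label{block}
Let $\nu$ be a finite singular measure with compact support, let $A$ be multiplication by $\zeta$ in $L^2(\nu)$, and let $\Gamma_t=e_t\oplus e^{itA}$. There are unitary operators $U_\delta:L^2\oplus L^2(\nu)\to L^2$, $0<\delta\le\delta_0$, equal to the identity on $H^2_-$, such that

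$1)$ the family $U_\delta\Gamma_t-e_tU_\delta$, $0<\delta\le\delta_0$, $0\le t\le1$, is negligible;

$2)$ $\sup_{0\le t\le1}\|U_\delta\Gamma_t-e_tU_\delta\|\to0$ as $\delta\to0$;

$3)$ $U_\delta(f,0)\to f$ as $\delta\to0$, for every $f\in L^2$.
\end{Prop}

\beginpf
Let $F$ correspond to $\nu$, and let $\Th,\Om,D_t$ correspond to $\delta\nu$. We identify $L^2(\delta\nu)$ with $L^2(\nu)$ by scaling. Choose $R$ so that $\operatorname{supp}\nu\subset(1-R,R-1)$. For small $\delta$, the functions $\Th=(1+i\delta F)/(1-i\delta F)$ are analytic and uniformly bounded in $\{|z|>R\}$.

Let $\cA$ consist of the functions
$$
f(x)=\sum_{j\in\Z}c_j\Big(\frac{x-i}{x+i}\Big)^j,\qquad \sum|c_j|<\infty,
$$
which agree for $|x|>R$ with a bounded analytic function in $\{|z|>R\}$. With the norm $\sum|c_j|+\sup_{|z|>R}|f(z)|$, this is a Banach algebra closed under complex conjugation. For real $f\in\cA$ put
$$
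f^\circ=c_0+2\sum_{j>0}c_j\Big(\frac{x-i}{x+i}\Big)^j.
$$
Then $f^\circ\in H^\infty(\C_+)$ and $\Rea f^\circ=f$ on $\R$. The formula $f^\circ(z)=2f(z)-\overline{f^\circ(\bar z)}$ continues $f^\circ$ to the lower half of $\{|z|>R\}$. Therefore $f\mapsto f^\circ$ is bounded in the norm of $\cA$.

Multiplying $F$ by a smooth cutoff, we obtain a real $F_0\in\cA$ with $F_0=F$ for $|x|>R$. For small $\delta$ define the following elements of $\cA$:
$$
\eta=-\arctan(\delta F_0),\qquad h=\exp(i\eta^\circ),\qquad a=\sqrt2\,\exp\big(\tfrac12(\log\Rea h)^\circ\big).
$$
As $\delta\to0$, we have $h\to1$ and $a\to\sqrt2$ in $\cA$. Lemma \ref{unit} applies, and the resulting operator satisfies $\|G-I\|\to0$. Put $u=h/\bar h=e^{2i\eta}$, so that $a\bar b=1+u$. Since $\Th=e^{2i\arctan(\delta F)}$ on $\R$,
\begin{equation}\label{cancel}
u\Th=1\quad\text{for } |x|>R.
\end{equation}

Let $T=I+(\Th-1)P$, and define
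$$
U_\delta(f,v)=G(Tf+\Om v).
$$
This operator is unitary because $L^2=H^2_-\oplus\Th H^2\oplus K_\Th$, and it is the identity on $H^2_-$. Property 3 follows from \eqref{theta}.

For an operator $M$ on $L^2$, write $M_t=e_tMe_{-t}$ and $\partial M=M-M_t$; this notation is used for $M=G$ and $M=T$ only. We have $\partial T=(\Th-1)P_t$. The operator $U_\delta\Gamma_t-e_tU_\delta$ has the two components
\begin{equation}\label{two}
\big((\partial G)T+G_t(\Th-1)P_t\big)e_t,\qquad GD_t+(\partial G)e_t\Om.
\end{equation}
Property 2 follows from \eqref{theta}, \eqref{moment} and the bounds $\|\partial G\|\le2\|G-I\|$ and $\|(\Th-1)P_t\|\le\|\Th-1\|_{L^2}$.

It remains to prove property 1. By Lemma \ref{comm}, $P_t$ commutes with $\bar b$ and with $\Th$ up to negligible families. Hence
$$
\partial G=-2P_t+aP_t\bar b\equiv(u-1)P_t,
$$
and so
$$
(\partial G)T\equiv(u-1)P_t\Th P\equiv(u-1)\Th P_t.
$$
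Next, $G_tP_t=P_t$, because $e_{-t}$ maps the range of $P_t$ into $H^2_-$. Therefore
$$
G_t(\Th-1)P_t\equiv G_tP_t(\Th-1)=P_t(\Th-1)\equiv(\Th-1)P_t.
$$
Thus the first component in \eqref{two} is $\equiv(u\Th-1)P_te_t$, which is negligible by \eqref{cancel} and Lemma \ref{comm}. In the second component, $D_t\equiv0$ by \eqref{moment}, and $(\partial G)e_t\Om\equiv(u-1)P_te_t\Om=0$.
\qed

\medskip

\noindent {\bf Proof of Theorem \ref{thm2}.} \
Write $A=\bigoplus A_j$, where the $A_j$ are bounded cyclic operators on spaces $H_j$. Let $U_j$ be the operator given by Proposition \ref{block} for $A_j$, with a parameter $\delta_j$ to be chosen. Put
$$
\Delta_j(t)=U_j(e_t\oplus e^{itA_j})U_j^*-e_t.
$$
Define unitary operators $\cU_N:L^2\oplus H_1\oplus\dots\oplus H_N\to L^2$ by $\cU_0=I$ and
$$
\cU_N(f,v_1,\dots,v_N)=\cU_{N-1}\big(U_N(f,v_N),v_1,\dots,v_{N-1}\big).
$$
Let $\tilde\gamma_t^{(N)}$ be the group that Lemma \ref{mark} associates with $\cU_N$. Then
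$$
\tilde\gamma_t^{(N)}-\tilde\gamma_t^{(N-1)}=\cU_{N-1}\big(\Delta_N(t)\oplus0\big)\cU_{N-1}^*.
$$
Consequently there are $C_N,c_N>0$, independent of the parameters $\delta_j$, such that
\begin{equation}\label{finite}
s_k(\tilde\gamma_t^{(N)}-\gamma_t)\le C_Ne^{-c_Nk\log k},\qquad 0\le t\le1.
\end{equation}

Suppose that there are infinitely many summands. Put $\beta_k=\exp(-k\log k/\sqrt{\omega_k})$. Choose $k_1<k_2<\dots$ so that the right-hand side of \eqref{finite} is at most $\beta_k/2$ for $k\ge k_N$. Fix a dense sequence $(g_i)$ in $L^2$. Choose $\delta_N$ successively so small that
$$
\sup_{0\le t\le1}\|\Delta_N(t)\|\le2^{-N}\min_{k\le k_N}\beta_k,\qquad \|U_N(f,0)-f\|\le2^{-N}.
$$
The second inequality is required when $f$ is one of $g_1,\dots,g_N$ or the $L^2$-component of one of $\cU_{N-1}^*g_1,\dots,\cU_{N-1}^*g_N$.

Extend $\cU_N$ by zero to $L^2\oplus H$. Note that $\|U_N^*f-(f,0)\|=\|U_N(f,0)-f\|$. Our choice therefore makes both $\cU_N$ and $\cU_N^*$ converge strongly. The limit $\cU$ is unitary and is the identity on $H^2_-$. Lemma \ref{mark} gives a Markovian perturbation $\tilde\gamma_t=\lim\tilde\gamma_t^{(N)}$ of type $S\oplus V$. For $k_N\le k<k_{N+1}$ and $0\le t\le1$,
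$$
s_k(\tilde\gamma_t-\gamma_t)\le\beta_k/2+\sum_{j>N}\|\Delta_j(t)\|\le\beta_k.
$$

Now let $0\le t\le m$, where $m$ is an integer. Telescoping gives $s_{mk}(\tilde\gamma_t-\gamma_t)\le m\,s_k(\tilde\gamma_{t/m}-\gamma_{t/m})$. Hence, for large $l$,
$$
s_l(\tilde\gamma_t-\gamma_t)\le m\beta_{\lfloor l/m\rfloor}\le\exp(-l\log l/\omega_l).
$$
Negative $t$ are handled by passing to adjoints.

If there are finitely many summands, the same telescoping applied to \eqref{finite} gives the bound $\exp(-c(t)k\log k)$ for large $k$. Such a decomposition exists when $V$ has finite multiplicity and $1\notin\sigma(V)$.
\qed

\begin{Rem}
{\rm The conjecture alone can be refuted more cheaply. Write $\gamma_t=e^{itY}$, and let $Q$ be the orthogonal projection onto the complement of a nonzero $\psi\in C_c^\infty(\R_+)$. Then $QYQ-Y$ has finite rank and vanishes on $L^2(\R_-)$. By Duhamel's formula, $e^{itQYQ}$ is a Markovian trace class perturbation, and it fixes $\psi$.}
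\end{Rem}

\bigskip

\section{Estimates from below}

We begin with the operator $V$ of Theorem \ref{thm3}. Put
$$
\mu_k=\omega_{\lceil k/2\rceil}^{1/2},\qquad T_k=k\mu_k,
$$
so that $k\le T_k\le k^2$. Choose integers $k_j$ with $\mu_{k_j}\ge8^j$ and $k_{j+1}\ge2^jk_j$, and set
$$
L_j=T_{k_j},\qquad \Lambda_j=k_{j+1}L_j.
$$
Then $L_{j+1}\ge2^jL_j$. Choose integers $n_1<n_2<\dots$ with $2^{n_j}\ge\Lambda_j$. Let $\nu$ be the distribution of $\sum_{i\ge1}d_i2^{-i}$, where $d_i=0$ for $i\in\{n_1,n_2,\dots\}$ and the other digits are independent and equal to $0$ or $1$ with probability $1/2$.

The support of $\nu$ is covered by $2^{n_j-j}$ intervals of length $2^{-n_j}$, so it has Lebesgue measure zero. Each dyadic interval of this length has mass at most $2^{j-n_j}$. Hence
\begin{equation}\label{dens}
\nu(J)\le3\cdot2^j|J|\quad\text{for intervals $J$ with } |J|\ge1/\Lambda_j.
\end{equation}
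Let $A$ be multiplication by $\zeta$ in $L^2(\nu)$, and let $V=(A-iI)(A+iI)^{-1}$.

The following estimate is a form of Strichartz's inequality \cite{str}. In it, $e_s$ is regarded as a unit vector of $L^2(\nu)$.

\begin{Lem}\label{strich}
There is an absolute constant $c$ such that, for every trace class operator $K$ on $L^2(\nu)$,
$$
\int_0^{\Lambda_j}|(Ke_s,e_s)|\,ds\le c\,2^j\|K\|_{\gS_1}.
$$
\end{Lem}

\beginpf
For $g\in L^2(\nu)$ and $\Lambda=\Lambda_j$,
$$
\begin{aligned}
\int_0^\Lambda|(e_s,g)|^2ds&\le e\int_\R e^{-|s|/\Lambda}|(e_s,g)|^2ds\\
&\le e\iint\frac{2\Lambda\,|g(x)g(y)|}{1+\Lambda^2(x-y)^2}\,d\nu(x)\,d\nu(y).
\end{aligned}
$$
By \eqref{dens} and the Schur test, this is at most $c\,2^j\|g\|^2$. Now use the Schmidt expansion of $K$ and the Cauchy--Schwarz inequality.
\qed

\medskip

Suppose that the conclusion of Theorem \ref{thm3} fails for some semigroup $(\tilde\tau_t)$. There is an isometry $Z:L^2(\nu)\to H^2$ with $Ze^{itA}=\tilde\tau_tZ$. For each $M$, the set of $t\in[0,M]$ such that
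\begin{equation}\label{hyp}
s_k(\tilde\tau_t-\tau_t)\le M\exp(-\omega_kk\log k)\quad\text{for all } k
\end{equation}
is closed, and for some $M$ it has positive measure. Fix a compact subset $E$ of this set with $|E|>0$ and with diameter at most $1$.

We first cut off the spectrum of the group of shifts. Let $\chi$ be the indicator of $[-\sigma,\sigma]$, and let $f(x)=\int_Ee^{itx}dt$. Then
$$
(1-\chi)Zf(A)=(1-\chi)fZ+\int_E(1-\chi)(\tilde\tau_t-\tau_t)Z\,dt.
$$
As $\sigma\to\infty$, the first term tends to zero in norm by the Riemann--Lebesgue lemma. So does the second, by compactness of $\tilde\tau_t-\tau_t$ and dominated convergence. The operator $f(A)$ is invertible, since $|f|\ge|E|\cos\frac12$ on $[0,1]$. We may therefore fix $\sigma$ so that $X=\chi Z$ satisfies
\begin{equation}\label{below}
\tfrac12\|v\|\le\|Xv\|\le\|v\|,\qquad v\in L^2(\nu).
\end{equation}
Let $Y$ be multiplication by $x$ in $L^2(-\sigma,\sigma)$, and put
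$$
X_z=e^{-izY}Xe^{izA},\qquad C_z=X_z-X.
$$
The function $C_z$ is entire, and $\|C_z\|\le2e^{\beta|z|}$ with $\beta=\sigma+1$. For $t>0$ we have $C_t=\chi e_{-t}(\tilde\tau_t-\tau_t)Z$. Hence \eqref{hyp} holds for $C_t$, $t\in E$.

\begin{Prop}\label{growth}
For all sufficiently large $k$, we have $\|C_t\|_{\gS_1}\le2k$ whenever $0\le t\le T_k$.
\end{Prop}

\beginpf
Since $\|C_t\|\le2$ and $T_k$ increases, it suffices to show that $s_k(C_t)\le e^{-k}$ on $[0,T_k]$ for large $k$. Take orthonormal systems $(u_i)_{i\le k}$ and $(v_j)_{j\le k}$, and put
$$
d(z)=\det\big[(C_zu_i,v_j)\big]_{i,j\le k}.
$$
The supremum of $|d(z)|$ over such systems equals $\prod_{j\le k}s_j(C_z)$. So it is enough to prove that $|d|\le e^{-k^2}$ on $[0,T_k]$, for $k$ beyond a threshold independent of the systems. By \eqref{hyp}, for large $k$,
\begin{equation}\label{onE}
\sup_E\log|d|\le k\log M-\mu_k^2\sum_{k/2\le j\le k}j\log j\le-\tfrac14\mu_k^2k^2\log k.
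\end{equation}

Fix a constant $Q\ge2$ so large that both $8e^\beta M/(Q|E|)$ and $2e^\beta/Q$ are at most $e^{-2}$. Put $r=QT_k$ and $N=\lceil kr\rceil$. Then $k^2\le N\le2Qk^2\mu_k$. On the circle $|z|=r$ we have $|d|\le2^ke^{\beta kr}\le(2e^\beta)^N$. Hence the Taylor polynomial $p$ of $d$ of degree less than $N$ satisfies
$$
|d(z)-p(z)|\le2\big(2e^\beta|z|/r\big)^N,\qquad |z|\le r/2.
$$

We use the Remez inequality \cite[Chapter 5]{be} in the following form: if $\deg p\le N$ and $E\subset[0,T]$, then $\max_{[0,T]}|p|\le(4T/|E|)^N\sup_E|p|$. For $T_k\ge M$ and $t\in[0,T_k]$ it gives
$$
|d(t)|\le\Big(\frac{4T_k}{|E|}\Big)^N\sup_E|d|+2\Big(\frac{8e^\beta M}{Q|E|}\Big)^N+2\Big(\frac{2e^\beta}{Q}\Big)^N.
$$
The last two terms together do not exceed $4e^{-2k^2}$. By \eqref{onE}, the logarithm of the first term is at most
$$
2Qk^2\mu_k\log(4k^2/|E|)-\tfrac14\mu_k^2k^2\log k.
$$
This is less than $-2k^2$ for large $k$, because $\mu_k\to\infty$. Thus $|d(t)|\le5e^{-2k^2}\le e^{-k^2}$.
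\qed

\medskip

So $\|C_t\|_{\gS_1}$ grows sublinearly in $t$. The measure $\nu$ is so close to an absolutely continuous one that this forces the vectors $\xi_s=X_se_0$ to stabilize on average. The next argument adapts Pearson's method \cite{pear} to finite time intervals.

\begin{Prop}\label{drift}
For all sufficiently large $j$ and all $t\in[0,L_{j+1}]$,
$$
\frac1{L_j}\int_0^{L_j}\|\xi_{s+t}-\xi_s\|^2\,ds\le20c\cdot4^{-j}.
$$
\end{Prop}

\beginpf
Write $L=L_j$ and $K=C_t^*C_t$. Since $\xi_{s+t}-\xi_s=e^{-isY}C_te_s$, the integrand equals $q(s)=(Ke_s,e_s)$. Also $q(s+L)=(K'e_s,e_s)$, where $K'=C'^*C'$ and
$$
C'=e^{-iLY}C_te^{iLA}=X_{t+L}-X_L.
$$
We have
$$
C'-C_t=e^{-itY}C_Le^{itA}-C_L.
$$
Proposition \ref{growth} gives $\|C'-C_t\|_{\gS_1}\le4k_j$. Since $\|C'\|=\|C_t\|\le2$, it follows that $\|K'-K\|_{\gS_1}\le16k_j$. The same proposition gives $\|K\|_{\gS_1}\le4k_{j+1}$. By Lemma \ref{strich},
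$$
\int_0^{\Lambda_j}|q(s+L)-q(s)|\,ds\le16c\,2^jk_j,\qquad \int_0^{\Lambda_j}q(s)\,ds\le4c\,2^jk_{j+1}.
$$
The interval $[0,\Lambda_j]$ consists of $k_{j+1}$ intervals $[iL,(i+1)L]$. On one of them the integral of $q$ is at most $4c\,2^j$. For this $i$,
$$
\int_0^Lq=\int_{iL}^{(i+1)L}q+\int_0^{iL}\big(q(s)-q(s+L)\big)\,ds\le20c\,2^jk_j.
$$
Dividing by $L=k_j\mu_{k_j}\ge8^jk_j$ completes the proof.
\qed

\medskip

\noindent {\bf Proof of Theorem \ref{thm3}.} \
Put $m_j=L_j^{-1}\int_0^{L_j}\xi_s\,ds$. For $s\in[0,L_j]$, the mean of $\xi_{s+t}$ over $t\in[0,L_{j+1}]$ differs from $m_{j+1}$ by at most $2L_j/L_{j+1}\le2^{1-j}$. Together with Proposition \ref{drift}, this gives, for large $j$,
$$
\frac1{L_j}\int_0^{L_j}\|m_{j+1}-\xi_s\|\,ds\le c'2^{-j},
$$
where $c'$ is an absolute constant. Hence $\|m_{j+1}-m_j\|\le c'2^{-j}$. By \eqref{below}, $\|\xi_s\|\ge\frac12$, so also $\|m_{j+1}\|\ge\frac12-c'2^{-j}$. Thus $m_j$ converges to a nonzero vector.

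On the other hand, $m_j\to0$ weakly, by a standard argument (see, e.g., \cite{bk}). Indeed, any weak limit point $W$ of the contractions $L_j^{-1}\int_0^{L_j}X_s\,ds$ satisfies $We^{itA}=e^{itY}W$ for all $t$. So $W$ intertwines the spectral measures of $A$ and $Y$. These are mutually singular, and therefore $W=0$. This contradiction proves the theorem.
\qed

\bigskip

\section{Operators with an arbitrary spectral measure}

Here we return to $L^2(\R)$ with the shifts $\gamma_t$. As in von Neumann's proof of the diagonalization theorem, we cut vectors into pieces with short spectral supports. We then exchange these pieces for approximate eigenvectors of $\gamma_t$ located far to the right.

\medskip

\noindent {\bf Proof of Theorem \ref{thm4}.} \
Let $\mathcal E$ be the spectral measure of $A$, and let $\Gamma_t=\gamma_t\oplus e^{itA}$. Call a vector $(f,v)\in L^2(\R)\oplus H$ {\it finite} if $f$ has compact support and $v$ has bounded spectral support. Fix a dense sequence $(g_l)$ of finite vectors. We construct reflections $R_l$ that preserve finiteness, and we put $\cR_0=I$ and $\cR_l=R_l\cdots R_1$. Step $l$ uses a block of indices $k_l\le k<k_{l+1}$, where $k_1=1$.

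Let $v$ be the $H$-component of $\cR_{l-1}g_l$. For $k\ge k_l$ put $\delta_k=2^{-l-3}\alpha_{2k}$. Since $\sum\alpha_{2k}=\infty$, the spectral support of $v$ can be covered by finitely many disjoint intervals
$$
J_k=[x_k,x_k+\delta_k),\qquad k_l\le k<k_{l+1}.
$$
Discard those $k$ for which $\mathcal E(J_k)v=0$. For the others put $v_k=\mathcal E(J_k)v/\|\mathcal E(J_k)v\|$, and choose unit vectors $\psi_k\in C_c^\infty(\R_+)$ with
$$
\|\gamma_t\psi_k-e^{itx_k}\psi_k\|\le2^{-k}\delta_k|t|,\qquad t\in\R.
$$
One may take $e^{-ix_ks}$ times a sufficiently long smooth bump. Place the supports of the $\psi_k$ so that they are disjoint, lie to the right of the point $l$, and lie to the right of the supports of the first components of $\cR_{l-1}g_1,\dots,\cR_{l-1}g_l$.

The vectors $w_k=(\psi_k,-v_k)/\sqrt2$ of the block are orthonormal. Let $\Pi_l$ be the projection onto their span, and let $R_l=I-2\Pi_l$. This reflection interchanges $(\psi_k,0)$ and $(0,v_k)$.

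By construction, $\cR_lg_l$ lies in $L^2(\R)\oplus0$ and is fixed by all later reflections. Hence $\cR_l$ converges strongly to an isometry $U:L^2(\R)\oplus H\to L^2(\R)$, which is the identity on $L^2(\R_-)$. If $f$ has compact support, then $R_l(f,0)=(f,0)$ for large $l$. So $\cR_l^*(f,0)$ is eventually a constant vector, and $U$ maps this vector to $f$. Thus $U$ is unitary.

Put $y_k(t)=\Gamma_tw_k-e^{itx_k}w_k$. Then
$$
[\Gamma_t,\Pi_l]=\sum_k\big((\cdot,w_k)\,y_k(t)-(\cdot,y_k(-t))\,w_k\big),
$$
where $k$ runs over block $l$. Within a block, the $H$-components of the $y_k(t)$ are orthogonal and have norms at most $\delta_k|t|$. Their first components have norms at most $2^{-k}\delta_k|t|$.

Fix $m\ge1$. The terms with $k\ge m$ in the last sum form an operator of norm at most $4\cdot2^{-l-3}\alpha_{2m}|t|$. Each term with $k<m$ has rank at most two. Now
$$
[\Gamma_t,\cR_N]=-2\sum_{l\le N}R_N\cdots R_{l+1}\,[\Gamma_t,\Pi_l]\,R_{l-1}\cdots R_1.
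$$
This is the sum of an operator of rank at most $2(m-1)$ and an operator of norm at most $\alpha_{2m}|t|$. Letting $N\to\infty$, we obtain
$$
s_{2m-1}(U\Gamma_t-\gamma_tU)\le\alpha_{2m}|t|.
$$
Hence $s_k(U\Gamma_t-\gamma_tU)\le\alpha_k|t|$ for every $k$, and Lemma \ref{mark} completes the proof.
\qed

\medskip

\noindent {\bf Proof of Corollary \ref{cor}.} \
If $T\in\mathcal I\setminus\gS_1$, apply Theorem \ref{thm4} with $\alpha_k=s_k(T)$. Every operator whose singular values are $O(s_k(T))$ belongs to $\mathcal I$. Conversely, if $\mathcal I\subset\gS_1$, then only singular operators $V$ occur, by \cite[Theorem 1.2]{ABK}.
\qed

\begin{thebibliography}{99}

\bibitem{AB1} G.G.~Amosov, A.D.~Baranov, On perturbations of the group of shifts on the line by unitary cocycles, {\it Proc. Amer. Math. Soc.} {\bf 132} (2004), 3269--3273.

\bibitem{AB2} G.G.~Amosov, A.D.~Baranov, Dilations of contraction cocycles and cocycle perturbations of the translation group of the line, {\it Math. Notes} {\bf 79} (2006), 3--17; part II, ibid., 719--720.

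\bibitem{ABK} G.G.~Amosov, A.D.~Baranov, V.V.~Kapustin, On perturbations of the isometric semigroup of shifts on the semiaxis, {\it St. Petersburg Math. J.} {\bf 22} (2011), 515--528; arXiv:1209.3434.

\bibitem{ABK2} G.G.~Amosov, A.D.~Baranov, V.V.~Kapustin, On applications of the model spaces to the construction of cocyclic perturbations of the semigroup of shifts on the semiaxis, {\it Ufimsk. Mat. Zh.} {\bf 4} (2012), no.~1, 17--28; arXiv:1209.3435.

\bibitem{bszz} A.~Ber, F.~Sukochev, D.~Zanin, H.~Zhao, Kuroda's theorem for $n$-tuples in semifinite von Neumann algebras, arXiv:2409.15852.

\bibitem{bk} R.~Bessonov, V.~Kapustin, Averaged wave operators and complex-symmetric operators, arXiv:1504.03820.

\bibitem{be} P.~Borwein, T.~Erd\'elyi, {\it Polynomials and Polynomial Inequalities}, Springer, New York, 1995.

\bibitem{clark} D.N.~Clark, One dimensional perturbations of restricted shifts, {\it J. Anal. Math.} {\bf 25} (1972), 169--191.

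\bibitem{kur} S.T.~Kuroda, On a theorem of Weyl--von Neumann, {\it Proc. Japan Acad.} {\bf 34} (1958), 11--15.

\bibitem{pear} D.B.~Pearson, A generalization of the Birman trace theorem, {\it J. Funct. Anal.} {\bf 28} (1978), 182--186.

\bibitem{rt} S.~Richard, R.~Tiedra de Aldecoa, New formulae for the wave operators for a rank one interaction, arXiv:0902.3815.

\bibitem{str} R.S.~Strichartz, Fourier asymptotics of fractal measures, {\it J. Funct. Anal.} {\bf 89} (1990), 154--187.

\end{thebibliography}

\end{document}
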